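\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\DG}{\delta^G}
\newcommand{\DC}{\delta^C}
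\newcommand{\pl}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{A direct proof of shape transitions in frustrated elastic ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An elastic ribbon is frustrated when its reference fundamental forms violate the Gauss--Codazzi equations.
Maor and Mora determined the energy scaling of such ribbons and the behavior of their minimizers, in a narrow and in a wide regime, by computing a series of $\Gamma$-limits.
We give a short proof of both of their main theorems.
Averaging a configuration at the scale of the thickness produces a smooth surface, and the lower bounds follow from its Gauss--Codazzi equations by integration by parts.
Wide minimizers are then described by comparison with explicit developable surfaces.
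No one-dimensional limit energy has to be identified.
\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A ribbon has three well separated dimensions: a length $L\sim1$, a width $w\ll1$ and a thickness $t\ll w$.
Growth or swelling can give it an intrinsic geometry that no configuration in $\R^3$ realizes, and its shape may then depend on whether it is narrow or wide.
Such transitions were studied through experiments and formal asymptotics in \cite{AEKS11,GSD16,LSSM21}.
Maor and Mora \cite{MM25} derived them from three-dimensional nonlinear elasticity by computing five $\Gamma$-limits.
Here we prove their main theorems directly.
Beyond textbook material, we use only the rigidity estimate of Friesecke, James and M\"uller.

\paragraph{The three-dimensional model, Gauss and Codazzi incompatibilities.}
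We work in the setting of \cite{MM25}.
The \emph{mid-surface} is $\calS_w=(0,L)\times(-w/2,w/2)$, with coordinates $z'=(z_1,z_2)$ and \emph{midline} $\ell=\{z_2=0\}$.
The body $\M_{t,w}=\calS_w\times(-t/2,t/2)$ carries a metric $\g$, smooth up to the boundary and independent of $t$ and $w$, written in Fermi coordinates:
\begin{equation}\label{eq:g}
\g=\mat{\fa-2z_3\II&0\\0&1}+O(z_3^2),\qquad
\fa=\mat{\rho^2&0\\0&1},\qquad
\rho^2=(1-\kappa z_2)^2-K(z_1,0)z_2^2+O(z_2^3).
\end{equation}
Here $\fa(z')$ and $\II(z')$ are the reference fundamental forms, $\kappa(z_1)$ is the geodesic curvature of $\ell$, and $K=-\pl_{22}\rho/\rho$ is the Gaussian curvature of $\fa$.
We write $\II^0(z_1)=\II(z_1,0)$.
A configuration $y\in W^{1,2}(\M_{t,w};\R^3)$ has energy per unit volume
\[
E_{t,w}(y)=\fint_{\M_{t,w}}\calW(\nabla y\,P^{-1})\,\mathrm{dVol}_\g ,
\]
where $P$ is a fixed smooth matrix field with $P^TP=\g$ and $\det P>0$, and $\calW$ satisfies the usual hypotheses, recalled in \S\ref{sec:setting}.

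\begin{definition}
The Gauss and Codazzi deficits are the following functions on $\ell$:
\[
\DG=\det\II-K,\qquad
\DC_1=\pl_2\II_{11}-\pl_1\II_{12}+\kappa(\II_{11}+\II_{22}),\qquad
\DC_2=\pl_2\II_{12}-\pl_1\II_{22}-\kappa\II_{12}.
\]
A ribbon with $\DG\not\equiv0$ is called \textbf{Gauss-incompatible}, and one with $\DG\equiv0$ and $\DC\not\equiv0$ is called \textbf{Codazzi-incompatible}.
\end{definition}

\paragraph{Main results.}
The next three statements are Theorems~1.2--1.3 and Corollary~1.4 of \cite{MM25}, with two small improvements noted below.
The symbol $\sim$ stands for upper and lower bounds up to constants.
The assertions about minimizers are made precise in Theorem~\ref{thm:narrow_shape} and in \S\ref{sec:wide}.

\begin{theorem}[Narrow ribbons]\label{thm:narrow}
Let $w^2\ll t\ll w\ll1$.
\begin{enumerate}
\item Gauss-incompatible ribbons have $\inf E_{t,w}\sim w^4$, and Codazzi-incompatible ones have $\inf E_{t,w}\sim t^2w^2$.
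\item For approximate minimizers, \textup{(a)} the limit is an isometric immersion of $\ell$; \textup{(b)} the geodesic curvature converges to $\kappa$; \textup{(c)} the second fundamental form converges to $\II^0$; \textup{(d)} the Gaussian curvature converges to $K|_\ell$ exactly when $\DG\equiv0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Wide ribbons]\label{thm:wide}
Let $K\equiv0$, and send $t\to0$ before $w\to0$.
Approximate minimizers again have properties \textup{(a)} and \textup{(b)}.
In addition:
\begin{enumerate}
\item In the Gauss-incompatible case $\inf E_{t,w}\sim t^2$, and the limiting second form along the midline is not $\II^0$.
\item In the Codazzi-incompatible case $\inf E_{t,w}=o(t^2)$, and the second form converges to $\II^0$ strongly in $L^2$.
\begin{enumerate}
\item Under the condition
\begin{equation}\label{eq:II11}
\II^0_{11}\ne0\quad\text{on }[0,L],
\end{equation}
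we have $\inf E_{t,w}\sim t^2w^2$, and the second form along the midline is $\II^0+o(w)$.
\item For some ribbons violating \eqref{eq:II11} we have $\inf E_{t,w}\gtrsim t^2w$, and the second form stays at a distance $\gtrsim w^{1/2}$ from $\II^0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $t\ll w\ll1$.
\begin{enumerate}
\item A Gauss-incompatible ribbon whose mid-surface has a $W^{2,\infty}$ isometric immersion in $\R^3$ satisfies $\inf E_{t,w}\sim\min\{t^2,w^4\}$.
This includes the case $K\equiv0$, where the narrow and wide limiting second forms differ.
\item A Codazzi-incompatible ribbon with $K\equiv0$ and \eqref{eq:II11} satisfies $\inf E_{t,w}\sim t^2w^2$.
Without \eqref{eq:II11}, the narrow and wide scalings can differ.
\end{enumerate}
\end{corollary}

In \cite{MM25} the bounds in Theorem~\ref{thm:wide}(2b) are $\gg t^2w^{1+\epsilon}$ and $\gg w^{(1+\epsilon)/2}$ for every $\epsilon>0$, and the scaling in Corollary~\ref{cor:main}(2) is obtained in the narrow and iterated limits only.

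\paragraph{Idea of the proof.}
Suppose that $E_{t,w}(y)\le\e^2$, where $t^2\le\e\lesssim t$.
Mollifying $y$ at scale $t$ gives a smooth immersed surface, whose first form is within $O(\e)$ of $\fa$ and whose second form is within $O(\e/t)$ of $\II$.
Its forms satisfy the Gauss--Codazzi equations, which the reference forms miss by $\DG$ and $\DC$.
We subtract the two systems and integrate against a test function.
Each derivative across the ribbon costs a factor $1/w$, so that, in a weak sense,
\[
\DG=O\Big(\frac{\e}{w^2}+\frac{\e}{t}+w\Big),\qquad \DC=O\Big(\frac{\e}{tw}+w\Big).
\]
This gives the lower bounds $\min\{t^2,w^4\}$ and $t^2w^2$ in all regimes at once.

For wide ribbons the second forms have determinant zero, but their weak limit need not, so the constraint alone does not exclude the limit $\II^0$.
We use the fact that singular matrices form a cone.
Optimality along its rays yields an identity that is \emph{linear} in the second form, and this identity passes to the weak limit.
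Theorem~\ref{thm:wide}(2a) follows by comparison with one fixed developable surface.

\paragraph{Relation to previous works.}
For narrow ribbons, \cite{MM25} builds on \cite{FMP12,FMP13}.
It constructs rotation fields on the mid-surface and on the midline, proves a structure theorem for the limiting strain, and matches the resulting bounds by two recovery sequences.
For wide ribbons it adapts the plate theory of \cite{BLS16}, invokes the relaxation and extension results of \cite{FHMP16}, and constructs a $w$-dependent family of ruled surfaces.
Shalev \cite{Sha26} extends this approach to rough prestrains.
Of these ingredients we keep the lower bound for plates and a $w$-independent ruled surface, and we prove both.
The $\Gamma$-limits of \cite{MM25} are of interest in themselves, since they also describe non-minimizing sequences and give the leading constants.
They are the route to the statements above rather than part of them, and we do not rederive them.

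Several of our tools are borrowed.
Bounding the energy of a sheet by testing its linearized Gauss curvature against the metric error is due to Olbermann \cite{Olb17,Olb18}, and \cite{LSSM21} uses the Gauss--Codazzi equations formally to predict the ribbon scalings.
Comparisons between three-dimensional and surface energies at positive thickness appear, for plates, in \cite{Olb17,KMP26}.
The use of rigidity in normal coordinates, with an error $t^4$, follows \cite{MS19}.
The cubic surface in Lemma~\ref{lem:cubic} is taken from \cite{MM25}, Lemma~\ref{lem:ruled} is a version of the construction in \cite{FHMP16,MM25}, and Proposition~\ref{prop:plate} is the argument of \cite{FJM02,BLS16}.
The linearization of the constraints in \S\ref{sec:codazzi} and the example in \S\ref{sec:example} also come from \cite{MM25}.

\paragraph{Structure of the paper.}
The facts about surfaces that we need are collected in \S\ref{sec:geometry}, and \S\ref{sec:setting} relates surfaces to three-dimensional configurations.
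Theorem~\ref{thm:narrow} is proved in \S\ref{sec:narrow}, and Theorem~\ref{thm:wide} and Corollary~\ref{cor:main} in \S\ref{sec:wide}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The geometry of ribbons}\label{sec:geometry}

\paragraph{Notation.}
Let $x=(z_1,z_2/w,z_3/t)$ and $S=(0,L)\times(-\frac12,\frac12)$.
Convergence of functions always refers to the variables $x$, whereas $\pl_i$ and $\nabla$ are derivatives in $z$.
The symbol $\fint$ denotes the Lebesgue average over $\calS_w$ or $\M_{t,w}$, an integrand being set to zero where it is not defined.
We put
\[
\|h\|_1=\fint|h|,\qquad \|h\|^2=\fint|h|^2,\qquad \overline h(z_1)=\int_{-1/2}^{1/2}h\,dx_2 .
\]
Repeated indices are summed, constants are independent of $t$ and $w$, and $w$ is always small.

By a \emph{surface} we mean a map $f\in W^{2,2}(V;\R^3)$ whose metric $\fa_f=\nabla f^T\nabla f$ satisfies $|\fa_f-I|\le\frac12$ a.e.
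Its domain $V$ is either $\calS_w$ or
\[
\calS_{t,w}=\big(\tfrac t2,L-\tfrac t2\big)\times\big(-\tfrac{w-t}2,\tfrac{w-t}2\big).
\]
We call $f$ an \emph{isometry} if $V=\calS_w$ and $\fa_f=\fa$.
Let $\nu_f$ be the unit vector in the direction $\pl_1f\times\pl_2f$, and set
\[
F_f=(\nabla f\,|\,\nu_f),\qquad \II_f=-\nabla f^T\nabla\nu_f,\qquad
\eta_f=\|\fa_f-\fa\|+\|\nabla(\fa_f-\fa)\|+\|\II_f-\II\|.
\]
Since $F_f\in W^{1,2}\cap L^\infty$, the product rule gives the Gauss--Weingarten formulas almost everywhere:
\begin{equation}\label{eq:GW}
\pl_{ij}f=\Gamma^k_{ij}(\fa_f)\,\pl_kf+(\II_f)_{ij}\,\nu_f,\qquad
\pl_i\nu_f=-(\II_f\fa_f^{-1})_{ik}\,\pl_kf .
\end{equation}
Here $\Gamma$ denotes Christoffel symbols.
Those of $\fa$ vanish on $\ell$, except for $\Gamma^2_{11}=\kappa$ and $\Gamma^1_{12}=\Gamma^1_{21}=-\kappa$.

\subsection{The Gauss--Codazzi equations}

\begin{lemma}\label{lem:GC}
Let $\vp=\vp(x_1,x_2)\in C_c^\infty(S)$, and let $f$ be a surface whose domain contains the support of $\vp$.
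Then, for $i=1,2$,
\begin{align}
\Big|\fint\DG\vp+\frac1{2w^2}\fint(\fa_f-\fa)_{11}\,\pl_{x_2}^2\vp\Big|&\le C_\vp(w+\eta_f+\eta_f^2),\label{eq:G}\\
\Big|\fint\DC_i\vp-\frac1w\fint(\II_f-\II)_{i1}\,\pl_{x_2}\vp\Big|&\le C_\vp(w+\eta_f+\eta_f^2).\label{eq:C}
\end{align}
If $K\equiv0$ and $f$ is an isometry, then $\det\II_f=0$ a.e.
\end{lemma}

\begin{proof}
For a metric $h$ with Christoffel symbols $\Gamma$, and a symmetric matrix field $b$, let
\begin{align*}
\mathcal G(h,b)&=\det b+\tfrac12(\pl_{22}h_{11}-2\pl_{12}h_{12}+\pl_{11}h_{22})+h_{kl}(\Gamma^k_{11}\Gamma^l_{22}-\Gamma^k_{12}\Gamma^l_{12}),\\
\mathcal C_i(h,b)&=\pl_2b_{i1}-\pl_1b_{i2}+\Gamma^k_{i1}b_{k2}-\Gamma^k_{i2}b_{k1}.
\end{align*}
By density, all $u,v\in W^{1,2}(V;\R^3)$ satisfy, as distributions,
\[
\pl_2(\pl_1u\cdot v)-\pl_1(\pl_2u\cdot v)=\pl_1u\cdot\pl_2v-\pl_2u\cdot\pl_1v .
\]
Take $(u,v)=(\pl_1f,\pl_2f)$.
Use \eqref{eq:GW} on the right, and on the left use
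\[
\pl_{11}f\cdot\pl_2f=\pl_1(\fa_f)_{12}-\tfrac12\pl_2(\fa_f)_{11},\qquad \pl_{12}f\cdot\pl_2f=\tfrac12\pl_1(\fa_f)_{22}.
\]
The result is $\mathcal G(\fa_f,\II_f)=0$.
The choice $(u,v)=(\pl_if,\nu_f)$ gives $\mathcal C_i(\fa_f,\II_f)=0$.

For the reference metric, $\mathcal G(\fa,b)=\det b+\rho\,\pl_{22}\rho=\det b-K\rho^2$, which proves the last assertion.
Moreover, $\mathcal G(\fa,\II)=\DG+O(w)$ and $\mathcal C_i(\fa,\II)=\DC_i+O(w)$.
Put $A=\fa_f-\fa$, $B=\II_f-\II$ and $\sigma=|A|+|\nabla A|+|B|$.
As $|\Gamma(\fa_f)-\Gamma(\fa)|\le C\sigma$, subtraction yields
\begin{align*}
\DG+\tfrac12\pl_{22}A_{11}+\pl_1\big(\tfrac12\pl_1A_{22}-\pl_2A_{12}\big)&=O(w+\sigma+\sigma^2),\\
\DC_i+\pl_2B_{i1}-\pl_1B_{i2}&=O(w+\sigma+\sigma^2).
\end{align*}
Test with $\vp$ and recall that $\pl_2=w^{-1}\pl_{x_2}$.
After one integration by parts in $z_1$, the last term on each left-hand side contributes at most $C_\vp\eta_f$.
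\end{proof}

\subsection{The midline}

A \emph{Darboux frame} of $N\in L^2((0,L);\R^{2\times2}_{\sym})$ is a map $D=(d_1|d_2|d_3)\in W^{1,2}((0,L);\SO(3))$ such that
\begin{equation}\label{eq:Darboux}
D'=D\Lambda(N),\qquad \Lambda(N)=\mat{0&-\kappa&-N_{11}\\ \kappa&0&-N_{12}\\ N_{11}&N_{12}&0}.
\end{equation}
It exists and is unique up to a constant rotation.
Its \emph{curve} $\gamma(z_1)=\int_0^{z_1}d_1$ is an isometric immersion of $\ell$, with geodesic curvature $d_1'\cdot d_2=\kappa$.
On a surface $f$, the curves $z_1\mapsto f(z_1,z_2)$ have geodesic curvature
\[
\kappa_f=\Gamma^2_{11}(\fa_f)\,(\det\fa_f)^{1/2}(\fa_f)_{11}^{-3/2}.
\]

\begin{lemma}\label{lem:midline}
Consider a sequence of surfaces $f$ with $w\to0$ (and $t/w\to0$, if the domain is $\calS_{t,w}$).
Assume that $\|\fa_f-\fa\|+\|\nabla(\fa_f-\fa)\|\to0$ and that $\|\II_f\|$ is bounded.
Then $\|\kappa_f-\kappa\|\to0$.
Along a subsequence, $\overline{\II_f}\weakly N$ in $L^2(0,L)$ and $\|F_f-D\|\to0$, where $D$ is a Darboux frame of $N$.
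\end{lemma}

\begin{proof}
We have $\|\fa_f-I\|+\|\Gamma(\fa_f)-\Gamma(\fa)|_\ell\|\to0$, whence the first claim.
By \eqref{eq:GW}, $\|\nabla F_f\|$ is bounded and $\|\pl_1F_f-F_f\Lambda(\II_f)\|_1\to0$.
In particular $\|\pl_{x_2}F_f\|=O(w)$.
The frames are uniformly bounded and their domains exhaust $S$.
By Rellich's theorem a subsequence therefore converges in $L^2(S)$ to a map $D(z_1)$, which takes values in $\SO(3)$.
We may also assume that $\II_f\weakly b$ in $L^2(S)$.
Then $D'=D\Lambda(b)$, and averaging in $x_2$ gives \eqref{eq:Darboux} with $N=\overline b$.
\end{proof}

\subsection{Two model surfaces}

\begin{lemma}\label{lem:cubic}
There is a smooth map $\Phi$, defined for $z_1\in[0,L]$, with
\[
\fa_\Phi=\fa-\DG z_2^2\,e_1\otimes e_1+O(z_2^3),\qquad \II_\Phi=\II+O(z_2).
\]
\end{lemma}

\begin{proof}
Write $(l,m,n)=(\II^0_{11},\II^0_{12},\II^0_{22})$.
With a Darboux frame of $\II^0$ and its curve, set
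\[
\Phi=\gamma+z_2d_2+\tfrac12z_2^2\,n\,d_3-\tfrac16z_2^3\,n\,(md_1+nd_2).
\]
By \eqref{eq:Darboux},
\begin{align*}
\pl_1\Phi&=\big(1-\kappa z_2-\tfrac12nlz_2^2\big)d_1-\tfrac12nmz_2^2\,d_2+\big(mz_2+\tfrac12n'z_2^2\big)d_3+O(z_2^3),\\
\pl_2\Phi&=-\tfrac12nmz_2^2\,d_1+\big(1-\tfrac12n^2z_2^2\big)d_2+nz_2\,d_3 .
\end{align*}
Hence $\fa_\Phi=\diag\big((1-\kappa z_2)^2-z_2^2\det\II^0,\,1\big)+O(z_2^3)$.
On $\ell$ the normal is $d_3$ and $\pl_{ij}\Phi\cdot d_3=\II^0_{ij}$.
\end{proof}

\begin{lemma}\label{lem:ruled}
Let $K\equiv0$, let $\lambda,p\in C^\infty([0,L])$, and put $v=(1,p)$.
For some $w_1>0$ there is an isometry $f\in C^\infty(\overline{\calS_{w_1}};\R^3)$ with $\II_f=\lambda\,v\otimes v$ on $\ell$.
\end{lemma}

\begin{proof}
Here $\rho=1-\kappa z_2$.
Extend $\kappa,\lambda,p$ smoothly beyond $[0,L]$.
With a Darboux frame of $\lambda\,v\otimes v$ and its curve, set $X(s,r)=\gamma(s)+r(d_2-pd_1)(s)$.
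Then
\[
\pl_sX=\big(1-r(\kappa+p')\big)d_1-rp\kappa\,d_2,\qquad \pl_rX=d_2-pd_1 .
\]
For small $r$, therefore, $X$ is an immersion with normal $d_3(s)$, and its metric does not depend on $\lambda$.

Let hats denote the same objects for $\lambda=0$.
The maps $\hat X$ and $\chi(z')=\hat\gamma(z_1)+z_2\hat d_2(z_1)$ take values in one plane, agree on $\ell$, and are local diffeomorphisms near it.
Also $\fa_\chi=\fa$.
By compactness, $\hat X$ is injective on the discs of some fixed radius centered on $\overline\ell$.
For small $|z_2|$, let $\tau(z')$ be the preimage of $\chi(z')$ in the disc centered at $(z_1,0)$.
Then $\tau$ is smooth, $\hat X\circ\tau=\chi$, and on $\ell$ we have $\tau=\mathrm{id}$ and $\nabla\tau=\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$.

Since $X$ and $\hat X$ have the same metric, $f=X\circ\tau$ has metric $\fa$.
On $\ell$ we find $\pl_if=d_i$ and $\pl_j\nu_f=v_jd_3'$, so that $(\II_f)_{ij}=-v_j\,d_i\cdot d_3'=\lambda v_iv_j$.
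\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mechanical setting}\label{sec:setting}

The density $\calW:\R^{3\times3}\to[0,\infty]$ is continuous, vanishes on $\SO(3)$, is $C^2$ near $\SO(3)$, and satisfies
\[
\calW(RX)=\calW(X)\ge c\dist^2(X,\SO(3))\qquad\text{for all }R\in\SO(3),\ X\in\R^{3\times3}.
\]
Thus $\calQ_3(G)=\frac12D^2\calW(I)(G,G)$ is positive definite on symmetric matrices.
As in \cite{MM25}, we replace $\mathrm{dVol}_\g$ by $dz$ in $E_{t,w}$.
This changes the energy by a factor $1+O(w)$, uniformly in $y$, and affects none of our statements.

Let $\Sigma_y=\frac12(\nabla y^T\nabla y-\g)$ be the strain.
By the polar decomposition and Taylor's formula,
\begin{equation}\label{eq:Taylor}
\calW(\nabla y\,P^{-1})=(1+o(1))\,\calQ_3(P^{-T}\Sigma_yP^{-1})\qquad\text{as }\dist(\nabla y\,P^{-1},\SO(3))\to0 .
\end{equation}
With $P$ evaluated at $(z',0)$, and $\Sigma_{2\times2}$ denoting the upper left block, define
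\begin{equation}\label{eq:Q}
\calQ(z',B)=\min\big\{\calQ_3(P^{-T}\Sigma P^{-1}):\ \Sigma\in\R^{3\times3}_{\sym},\ \Sigma_{2\times2}=B\big\}.
\end{equation}
This is a uniformly positive definite quadratic form in $B\in\R^{2\times2}_{\sym}$.
The minimizer is linear in $B$ and smooth in $z'$.
The \emph{plate energy} of an isometry $f$ is
\[
\tE_w(f)=\frac1{12}\fint\calQ(z',\II_f-\II).
\]

\subsection{From surfaces to configurations}

\begin{lemma}\label{lem:upper}
Fix $f\in W^{2,\infty}(\calS_{w_1};\R^3)$ with $\fa_f=I$ on $\ell$.
For small $w$ and $t\le w$,
\begin{equation}\label{eq:upper}
\inf E_{t,w}\le C_f\big(\|\fa_f-\fa\|^2+t^2\|\II_f-\II\|^2+t^4\big).
\end{equation}
If $f$ is a smooth isometry, then also $\limsup_{t\to0}t^{-2}\inf E_{t,w}\le\tE_w(f)$.
\end{lemma}

\begin{proof}
For a smooth field $\beta(z')\in\R^3$, the map $y=f+z_3\nu_f+\frac12z_3^2F_f^{-T}\beta$ satisfies $\det\nabla y>0$ and
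\[
\Sigma_y=\mat{\frac12(\fa_f-\fa)+z_3(\II-\II_f)&0\\0&0}+z_3\sym(\beta\otimes e_3)+O(z_3^2).
\]
This is uniformly small, so \eqref{eq:Taylor} applies.
The choice $\beta=0$ gives \eqref{eq:upper}.
For the second claim, choose $\beta$ so that the coefficient of $z_3$ is the minimizer in \eqref{eq:Q} for $B=\II-\II_f$, and use $\fint z_3^2=t^2/12$.
\end{proof}

\subsection{From configurations to surfaces}

We quote the rigidity estimate \cite[Theorem~3.1]{FJM02}; for the uniformity of the constant see also \cite{FJM06}.

\begin{theorem}[Friesecke--James--M\"uller]\label{thm:FJM}
Let $\Omega\subset\R^3$ be a bi-Lipschitz image of a cube.
For every $u\in W^{1,2}(\Omega;\R^3)$ there is $R\in\SO(3)$ with
$\int_\Omega|\nabla u-R|^2\le C\int_\Omega\dist^2(\nabla u,\SO(3))$.
The constant depends only on the bi-Lipschitz constant, and not on the size of the cube.
\end{theorem}

Fix an even, nonnegative $\mu\in C_c^\infty((-\frac14,\frac14)^3)$ with integral one, and let $\mu_t=t^{-3}\mu(\cdot/t)$.
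The \emph{averaged mid-surface} of a configuration $y$ is the smooth map
\[
f(z')=(\mu_t*y)(z',0),\qquad z'\in\calS_{t,w}.
\]

\begin{proposition}\label{prop:average}
For every $M>0$ there are $w_0,C>0$ with the following property.
If $2t\le w\le w_0$ and $E_{t,w}(y)\le Mt^2$, then the averaged mid-surface $f$ of $y$ is a surface.
With $\e^2=E_{t,w}(y)+t^4$, it satisfies
\begin{gather}
\|\fa_f-\fa\|\le C\e,\qquad \eta_f\le C\e/t,\label{eq:forms}\\
\|\nabla y-F_f\|\le Ct,\label{eq:frame}\\
\|\fa_f-\fa\|_1\le C\big(\|\Sigma_y\|_1+t^2\big).\label{eq:L1}
\end{gather}
\end{proposition}

\begin{proof}
For $z'\in\calS_{t,w}$, let $T\subset\M_{t,w}$ be the cube of side $t$ centered at $z^0=(z',0)$, and put
\[
e(z')^2=t^{-3}\int_T\calW(\nabla y\,P^{-1})\,dz+t^4 .
\]
Fubini's theorem gives $\|e\|\le\e$.
The energy of the whole body is at most $Lwt\cdot Mt^2$, so $e^2\le LMw+t^4$.
Thus $e$ is uniformly small.

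\emph{Step 1: rigidity on one cube.}
With the Christoffel symbols of $\g$ at $z^0$, define the quadratic map
\[
\Psi(z^0+\xi)=P(z^0)\big(\xi+\tfrac12\Gamma^k_{ij}(\g)\,\xi_i\xi_j\,e_k\big).
\]
Since $\pl_k\g_{ij}=\g_{lj}\Gamma^l_{ik}+\g_{il}\Gamma^l_{jk}$, we have $\nabla\Psi^T\nabla\Psi=\g+O(|\xi|^2)$.
Hence $P(\nabla\Psi)^{-1}$ is within $Ct^2$ of $\SO(3)$ on $T$, and there
\[
\dist\big(\nabla y\,(\nabla\Psi)^{-1},\SO(3)\big)\le C\dist\big(\nabla y\,P^{-1},\SO(3)\big)+Ct^2 .
\]
As $\nabla\Psi=P(z^0)+O(t)$, the map $\Psi$ is uniformly bi-Lipschitz on $T$.
Theorem~\ref{thm:FJM}, applied to $y\circ\Psi^{-1}$, provides $R\in\SO(3)$ with
\begin{equation}\label{eq:cube}
t^{-3}\int_T|\nabla y-R\nabla\Psi|^2\le Ce(z')^2 .
\end{equation}

\emph{Step 2: the fundamental forms.}
Let $\psi=R\Psi(\cdot,0)$.
At the point $z'$ we have $\fa_\psi=\fa$, $\nabla\fa_\psi=\nabla\fa$ and $F_\psi=R\nabla\Psi(z^0)$.
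Therefore also $(\II_\psi)_{ij}=\Gamma^3_{ij}(\g)=\II_{ij}$ at $z'$, by \eqref{eq:g}.
Because $\nabla\Psi$ is affine and $\mu$ is even, $\mu_t*\nabla\Psi=\nabla\Psi$.
Let $q(z')$ be the intersection of $\calS_{t,w}$ with the square of side $t/2$ centered at $z'$.
From \eqref{eq:cube} and $|\mu_t|+t|\nabla\mu_t|\le Ct^{-3}$ we obtain
\begin{equation}\label{eq:jet}
|\nabla f-\nabla\psi|+t\,|\nabla^2f-\nabla^2\psi|\le Ce(z')\qquad\text{on }q(z').
\end{equation}
Since $e$ is small, $f$ is a surface.
Now $\fa_f$ and $F_f$ are smooth functions of $\nabla f$, while $\nabla\fa_f$ and $\II_f$ are linear in $\nabla^2f$, with coefficients smooth in $\nabla f$.
As $\nabla^2\psi$ is bounded, \eqref{eq:jet} implies
\[
|\fa_f-\fa|+t\,|\nabla(\fa_f-\fa)|+t\,|\II_f-\II|\le Ce\qquad\text{at }z'.
\]
Taking norms proves \eqref{eq:forms}.

\emph{Step 3: comparison with $y$.}
By \eqref{eq:jet}, $|F_f-R\nabla\Psi|\le C(e(z')+t)$ on $q(z')\times(-\frac t2,\frac t2)$.
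With \eqref{eq:cube} this gives
\[
t^{-3}\int_{q(z')\times(-t/2,t/2)}|\nabla y-F_f|^2\le C\big(e(z')^2+t^2\big).
\]
Each point of $\calS_{t,w}$ lies in $q(z')$ for a set of $z'\in\calS_{t,w}$ of area at least $t^2/16$.
Averaging in $z'$ and using $\e\le Ct$ therefore proves \eqref{eq:frame}.

Finally, let $Y=(\mu_t*\nabla y)(z^0)$, so that $(Y^TY)_{2\times2}=\fa_f(z')$ and $|Y-R\nabla\Psi|\le C(e(z')+t)$ on $T$.
Expanding the product, as in the commutator estimate of \cite{CET94}, we get from \eqref{eq:cube}
\[
\mu_t*(\nabla y^T\nabla y)(z^0)-Y^TY=\mu_t*\big((\nabla y-Y)^T(\nabla y-Y)\big)(z^0)=O\big(e(z')^2+t^2\big).
\]
Also $(\mu_t*\g)(z^0)=\g(z^0)+O(t^2)$.
Hence $|\fa_f-\fa|(z')\le C\big(t^{-3}\int_T|\Sigma_y|+e(z')^2+t^2\big)$, and \eqref{eq:L1} follows by averaging.
\end{proof}

The part of the body where $F_f$ is not defined has relative volume $O(t/w)$, and $|\nabla y|^2\le C(1+\calW(\nabla y\,P^{-1}))$.
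So \eqref{eq:frame} implies, for every matrix field $F$ on $\calS_w$ with $|F|\le3$, the following bound on the whole body:
\begin{equation}\label{eq:layer}
\|\nabla y-F\|\le\|F_f-F\|+C(t/w)^{1/2}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Narrow ribbons}\label{sec:narrow}

Theorem~\ref{thm:narrow} follows from the next two results.
Let $D^0$ be a Darboux frame of $\II^0$ and $\gamma^0$ its curve.
Put $\e_0=w^2$ if $\DG\not\equiv0$, and $\e_0=tw$ otherwise.

\begin{theorem}[Narrow ribbons, limiting shape]\label{thm:narrow_shape}
Let $w^2\ll t\ll w\ll1$ and $E_{t,w}(y)\lesssim\e_0^2$.
Let $f$ be the averaged mid-surface of $y$, and $K_f$ its Gaussian curvature.
Then
\begin{enumerate}
\item[\textup{(a)}] $\|y-\gamma^0\|+\|\nabla y-D^0\|\to0$, after composing $y$ with suitable rigid motions;
\item[\textup{(b)}] $\|\kappa_f-\kappa\|\to0$;
\item[\textup{(c)}] $\|\II_f-\II^0\|\to0$;
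\item[\textup{(d)}] $\|K_f-\det\II^0\|_1\to0$, so that the limit is $K|_\ell$ if and only if $\DG\equiv0$;
\item[\textup{(e)}] $\|\nabla y^T\nabla y-\g\|_1\lesssim\e_0$, and this norm is $o(w^2)$ if and only if $\DG\equiv0$.
\end{enumerate}
\end{theorem}

In \cite{MM25} the three curvatures are read off from the induced metric $\nabla y^T\nabla y$.
Part (e) gives (b)--(d) in that form as well, because the terms of \eqref{eq:g} that carry $\kappa$, $\II^0$ and $K|_\ell$ have sizes $w$, $t$ and $w^2$, and $\e_0\ll t\ll w$.

\begin{theorem}[Energy bounds]\label{thm:bounds}
The following hold whenever $w$ and $t/w$ are small enough.
\begin{enumerate}
\item If $\DG\not\equiv0$, then $c\min\{t^2,w^4\}\le\inf E_{t,w}\le Cw^4$.
\item If $\DG\equiv0$, then $\inf E_{t,w}\le C(t^2w^2+w^6)$.
If $\DC\not\equiv0$, then $\inf E_{t,w}\ge c\,t^2w^2$.
\end{enumerate}
\end{theorem}

For $w^2\ll t$ these bounds reduce to Theorem~\ref{thm:narrow}(1).
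They also show that approximate minimizers, that is, configurations with $E_{t,w}(y)\le\inf E_{t,w}+o(\e_0^2)$, satisfy the hypothesis of Theorem~\ref{thm:narrow_shape}.
This gives Theorem~\ref{thm:narrow}(2).

\subsection{Compactness: Proof of Theorem~\ref{thm:narrow_shape}}

Since $t^2\ll\e_0\ll t$, Proposition~\ref{prop:average} applies and gives $\eta_f\lesssim\e_0/t\to0$.
This proves (c), and then (d), because $K_f=\det\II_f/\det\fa_f$.
Lemma~\ref{lem:midline} gives (b).
It also shows that every subsequence of $F_f$ has a further subsequence converging to a Darboux frame of $\II^0$.
Hence $\min_{R\in\SO(3)}\|RF_f-D^0\|\to0$, and after rotating $y$ we get $\|\nabla y-D^0\|\to0$ from \eqref{eq:layer}.
The gradient of $y-\gamma^0$ in the variables $x$ then tends to zero, and Poincar\'e's inequality gives (a).

For (e), the inequality $|\Sigma_y|\le C(\calW^{1/2}+\calW)$ gives $\|\Sigma_y\|_1\lesssim\e_0$, which is $o(w^2)$ if $\DG\equiv0$.
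Conversely, let $\|\Sigma_y\|_1=o(w^2)$.
Then $\|\fa_f-\fa\|_1=o(w^2)$ by \eqref{eq:L1}, and \eqref{eq:G} gives $\fint\DG\vp=0$ for every $\vp\in C_c^\infty(S)$.
\qed

\subsection{Energy scaling in all regimes: Proof of Theorem~\ref{thm:bounds}}

\paragraph{Lower bounds.}
If one of the lower bounds fails, there is a sequence with $w\to0$ and $t/w\to0$ along which $E_{t,w}(y)\ll\min\{t^2,w^4\}$, respectively $E_{t,w}(y)\ll t^2w^2$.
Since $t\ll w$, the same holds for $\e^2=E_{t,w}(y)+t^4$.
Let $f$ be the averaged mid-surface of $y$.
In the first case \eqref{eq:forms} gives $\|\fa_f-\fa\|\ll w^2$ and $\eta_f\to0$, so \eqref{eq:G} forces $\DG\equiv0$.
In the second case it gives $\eta_f\ll w$, so \eqref{eq:C} forces $\DC\equiv0$.

\paragraph{Upper bounds.}
Inserting the surface $\Phi$ of Lemma~\ref{lem:cubic} into \eqref{eq:upper}, we obtain
\[
\inf E_{t,w}\le C\big(w^4\max|\DG|^2+w^6+t^2w^2+t^4\big).
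\]
As $t\le w$, both upper bounds follow.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wide ribbons}\label{sec:wide}

From now on $K\equiv0$, unless stated otherwise.
The energy scalings in Theorem~\ref{thm:wide} refer to the upper and lower limits of $t^{-2}\inf E_{t,w}$ as $t\to0$, viewed as functions of $w$.
By Lemmas~\ref{lem:ruled} and~\ref{lem:upper},
\begin{equation}\label{eq:t2}
\inf E_{t,w}\le Ct^2 .
\end{equation}

\subsection{The plate limit}

\begin{proposition}[Plates, compactness and lower bound]\label{prop:plate}
Fix $M$ and $w\le w_0(M)$.
Let $t\to0$ and $E_{t,w}(y_t)\le Mt^2$.
Then there is an isometry $f$ such that, along a subsequence and after translations,
\[
\|y_t-f\|+\|\nabla y_t-F_f\|\to0,\qquad \liminf t^{-2}E_{t,w}(y_t)\ge\tE_w(f).
\]
\end{proposition}

\begin{proof}
Let $f_t$ be the averaged mid-surfaces.
By \eqref{eq:forms} and \eqref{eq:GW}, $\|\fa_{f_t}-\fa\|\le Ct$ and $\|\nabla F_{f_t}\|\le C$.
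After translations, a subsequence therefore converges weakly in $W^{2,2}_{\rm loc}(\calS_w)$ to an isometry $f\in W^{2,2}(\calS_w;\R^3)$, with $F_{f_t}\to F_f$ boundedly and a.e.
The convergence of $y_t$ follows from \eqref{eq:layer} and Poincar\'e's inequality.

Fix $V\Subset\calS_w$, and use the variables $(z',x_3)\in V\times(-\frac12,\frac12)$.
By \eqref{eq:forms}--\eqref{eq:frame} we may assume that $(\fa_{f_t}-\fa)/(2t)\weakly A(z')$ and $H_t:=(\nabla y_t-F_{f_t})/t\weakly H$ in $L^2$.
For $i=1,2$ we have $\pl_{x_3}H_te_i=\pl_i(\pl_3y_t)$ as distributions, hence $\pl_{x_3}He_i=\pl_i\nu_f$.
By \eqref{eq:g},
\[
G_t:=t^{-1}(\Sigma_{y_t})_{2\times2}=\frac{\fa_{f_t}-\fa}{2t}+x_3\II+\sym(F_{f_t}^TH_t)_{2\times2}+O\big(t+t|H_t|^2\big).
\]
The remainder tends to zero in $L^1$, and the sum of the other terms converges weakly in $L^2$ to $G=A+x_3\II+\sym(F_f^TH)_{2\times2}$.
Since $\pl_{x_3}G=\II-\II_f$, we can write $G=G^0(z')+x_3(\II-\II_f)$.

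Let $\mathbf 1_t$ be the indicator function of $\{\calW(\nabla y_tP^{-1})\le t\}$, which tends to $1$ in measure.
By \eqref{eq:Taylor}--\eqref{eq:Q},
\[
t^{-2}\calW(\nabla y_tP^{-1})\ge(1-o(1))\,\calQ(z',\mathbf 1_tG_t),
\]
with a uniform $o(1)$.
Thus $\mathbf 1_tG_t$ is bounded in $L^2$, and it converges weakly to $G$.
By convexity,
\[
\liminf t^{-2}E_{t,w}(y_t)\ge\frac1{Lw}\int_V\int_{-1/2}^{1/2}\calQ(z',G)\,dx_3\,dz'\ge\frac1{12Lw}\int_V\calQ(z',\II_f-\II)\,dz' .
\]
It remains to let $V$ increase to $\calS_w$.
\end{proof}

\emph{Approximate minimizers} in the wide limit are configurations $y_{t,w}$ with
\[
\limsup_{t\to0}t^{-2}\big(E_{t,w}(y_{t,w})-\inf E_{t,w}\big)=o(w^\alpha).
\]
Here $\alpha=0$, except in Theorem~\ref{thm:wide}(2a), where the energy is of order $t^2w^2$ and $\alpha=2$.
By \eqref{eq:t2} and Proposition~\ref{prop:plate}, for each small $w$ they converge along subsequences to isometries.
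Let $f_w$ be any such limit.
By Proposition~\ref{prop:plate} and Lemma~\ref{lem:upper},
\begin{equation}\label{eq:min}
\tE_w(f_w)\le\tE_w(f)+o(w^\alpha)\qquad\text{for each fixed $f$ given by Lemma~\ref{lem:ruled}.}
\end{equation}
We use nothing else about $f_w$.
The results below therefore apply also to approximate minimizers of $\tE_w$, for which they are stated in \cite{MM25}.

By \eqref{eq:min}, $\|\II_{f_w}\|$ is bounded.
Lemma~\ref{lem:midline} and Poincar\'e's inequality show that $\|\kappa_{f_w}-\kappa\|\to0$ and that, along a subsequence and after translations,
\begin{equation}\label{eq:wide_conv}
\overline{\II_{f_w}}\weakly N\ \text{ in }L^2(0,L),\qquad \|f_w-\gamma\|+\|F_{f_w}-D\|\to0,
\end{equation}
where $D$ is a Darboux frame of $N$ and $\gamma$ is its curve.
This proves the first assertion of Theorem~\ref{thm:wide}.
As in \cite{MM25}, the second form along the midline is the average $\overline{\II_{f_w}}$, and $N$ is its limit.

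\subsection{Gauss incompatibility}\label{sec:gauss}

If $\DG\not\equiv0$, then Theorem~\ref{thm:bounds}(1) and \eqref{eq:t2} give $\inf E_{t,w}\sim\min\{t^2,w^4\}$.
By \eqref{eq:upper}, the bound \eqref{eq:t2} holds for any mid-surface with a $W^{2,\infty}$ isometric immersion, flat or not.
This proves the scalings in Theorem~\ref{thm:wide}(1) and Corollary~\ref{cor:main}(1), and it remains to show that $N\ne\II^0$.

Let $|\cdot|_\calQ$ and $(\cdot,\cdot)_\calQ$ be the $z_1$-dependent norm and scalar product defined by $\calQ((z_1,0),\cdot)$.
For isometries with bounded $\|\II_f\|$,
\begin{equation}\label{eq:frozen}
12\,\tE_w(f)=\fint|\II_f-\II^0|_\calQ^2+O(w).
\end{equation}
The squared distance of $\II^0$ from the cone of singular matrices,
\[
\theta(z_1)=\min\big\{|B-\II^0(z_1)|_\calQ^2:\ B\in\R^{2\times2}_{\sym},\ \det B=0\big\},
\]
is continuous, because the minimum can be restricted to a compact set independent of $z_1$.

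\begin{lemma}\label{lem:competitor}
For every $\delta>0$, some isometry $f$ from Lemma~\ref{lem:ruled} satisfies $\lim_{w\to0}12\,\tE_w(f)<\fint\theta+\delta$.
\end{lemma}

\begin{proof}
The matrices $\lambda\,v\otimes v$ with $v=(1,p)$ are dense in the cone.
Near each point of $[0,L]$ we can thus achieve $|\lambda\,v\otimes v-\II^0|^2_\calQ<\theta+\delta$ with constant $\lambda$ and $p$.
By compactness, we can achieve it on all of $[0,L]$ with step functions.
By dominated convergence, the averaged inequality persists for smooth approximations of these step functions.
Now apply Lemma~\ref{lem:ruled} and \eqref{eq:frozen}.
\end{proof}

\begin{proposition}\label{prop:gauss}
Let $f_w$ satisfy \eqref{eq:min} with $\alpha=0$, and let $N$ be as in \eqref{eq:wide_conv}.
Then, a.e.\ in $(0,L)$,
\begin{equation}\label{eq:linear}
(\II^0,\II^0-N)_\calQ=\theta\qquad\text{and}\qquad|\det\II^0|\le C\,|\II^0|\,|N-\II^0| .
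\end{equation}
In particular, $N\ne\II^0$ a.e.\ on $\{\DG\ne0\}$.
\end{proposition}

\begin{proof}
Write $b=\II_{f_w}$ and $r=|b-\II^0|_\calQ^2-\theta$.
By Lemma~\ref{lem:GC}, $\det b=0$, so $r\ge0$.
By \eqref{eq:min}, \eqref{eq:frozen} and Lemma~\ref{lem:competitor}, $\|r\|_1\to0$.
All multiples of $b$ are singular too, so for every $s\in\R$
\[
0\le|(1+s)b-\II^0|_\calQ^2-\theta=r+2s\,(b,b-\II^0)_\calQ+s^2|b|_\calQ^2 .
\]
Hence $|(b,b-\II^0)_\calQ|\le|b|_\calQ\sqrt r$, which tends to zero in $L^1$.
Consequently
\[
(\II^0,\II^0-b)_\calQ=\theta+r-(b,b-\II^0)_\calQ\longrightarrow\theta\qquad\text{in }L^1(S).
\]
The left-hand side is affine in $b$.
Averaging in $x_2$ and passing to the weak limit gives the identity in \eqref{eq:linear}.

Next, $0=\det b=\det\II^0+\cof\II^0:(b-\II^0)+\det(b-\II^0)$, and $|\det(b-\II^0)|\le C(\theta+r)$.
Averaging and passing to the weak limit again, we get $|\det\II^0+\cof\II^0:(N-\II^0)|\le C\theta$.
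The identity just proved gives $\theta\le C|\II^0||N-\II^0|$, and the inequality in \eqref{eq:linear} follows.
\end{proof}

\subsection{Codazzi incompatibility}\label{sec:codazzi}

Assume now that $\det\II^0\equiv0$, so that $\theta\equiv0$.
Lemmas~\ref{lem:competitor} and~\ref{lem:upper} give $\inf E_{t,w}=o(t^2)$.
Lemma~\ref{lem:competitor} and \eqref{eq:min} give $\tE_w(f_w)\to0$, and hence $\|\II_{f_w}-\II^0\|\to0$.
These are the first two claims of Theorem~\ref{thm:wide}(2).
The next proposition, together with the lower bound in Theorem~\ref{thm:bounds}(2), proves part (2a) and the scaling in Corollary~\ref{cor:main}(2).

\begin{proposition}\label{prop:codazzi}
Assume $\det\II^0\equiv0$ and \eqref{eq:II11}.
Then $\inf E_{t,w}\le Ct^2w^2$ for $t\le w$.
If $f_w$ satisfies \eqref{eq:min} with $\alpha=2$, then
\[
\|\II_{f_w}-\II^0\|=O(w),\qquad\big\|\overline{\II_{f_w}}-\II^0\big\|=o(w).
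\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:ruled}, with $\lambda=\II^0_{11}$ and $p=\II^0_{12}/\II^0_{11}$, gives a smooth isometry $f_*$ with $\II_{f_*}=\II^0$ on $\ell$.
Thus $\II_{f_*}-\II=z_2Z(z_1)+O(z_2^2)$ for a smooth $Z$, and \eqref{eq:upper} gives the energy bound.

By \eqref{eq:min}, $\tE_w(f_w)\le Cw^2$.
Hence $\eta_{f_w}+\eta_{f_*}\le Cw$, and $U_w=(\II_{f_w}-\II_{f_*})/w$ is bounded in $L^2(S)$.
Let $U$ be its weak limit along any subsequence.
We claim that $U$ does not depend on $x_2$.
Subtracting the estimates \eqref{eq:C} for $f_w$ and $f_*$ gives $\fint(U_w)_{i1}\pl_{x_2}\vp=O(w)$, which proves the claim for $U_{11}$ and $U_{12}$.
Both second forms have determinant zero, so $\cof\II_{f_*}:U_w=-w\det U_w\to0$ in $L^1$.
Therefore
\[
\II^0_{11}U_{22}=2\,\II^0_{12}U_{12}-\II^0_{22}U_{11},
\]
and the claim for $U_{22}$ follows from \eqref{eq:II11}.

Since $x_2$ has mean zero, the claim implies $\fint(U_w,x_2Z)_\calQ\to0$.
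Expanding the square in \eqref{eq:min}, we find
\[
o(1)\ge\frac{12}{w^2}\big(\tE_w(f_w)-\tE_w(f_*)\big)=\fint|U_w|_\calQ^2+2\fint(U_w,x_2Z)_\calQ+O(w).
\]
So $\|U_w\|\to0$, that is, $\|\II_{f_w}-\II_{f_*}\|=o(w)$.
To conclude, note that $\II_{f_*}=\II^0+O(w)$ and $\overline{\II_{f_*}}=\II^0+O(w^2)$.
\end{proof}

\subsection{A geometry in which condition \eqref{eq:II11} fails}\label{sec:example}

Let $\fa=\diag((1-\kappa z_2)^2,1)$ and $\II=\II^0=\diag(0,n)$, where $\kappa$ and $n$ are nonzero constants.
Then $\DG\equiv0$ and $\DC_1=\kappa n$, so the narrow ribbon has energy of order $t^2w^2$.
The following bound completes the proofs of Theorem~\ref{thm:wide} and Corollary~\ref{cor:main}.

\begin{proposition}
For this ribbon there is $c>0$ such that, for small $w$, every isometry $f$ satisfies $\|\II_f-\II^0\|^2\ge cw$, and
\[
\liminf_{t\to0}t^{-2}\inf E_{t,w}\ge cw .
\]
\end{proposition}

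\begin{proof}
Let $B=\II_f-\II$, so that $\eta_f=\|B\|$.
From $0=\det\II_f=nB_{11}+\det B$ we get $\|B_{11}\|_1\le C\|B\|^2$.
Applying \eqref{eq:C} with $i=1$ and a fixed $\vp$ of average one, we obtain
\[
|\kappa n|\le C\big(w^{-1}\|B\|^2+w+\|B\|+\|B\|^2\big).
\]
If $\|B\|^2\le w$, the last three terms are $O(w^{1/2})$, and so $\|B\|^2\ge cw$ for small $w$.
This proves the first claim, and shows that $\tE_w\gtrsim w$ on all isometries.
For the second claim, apply Proposition~\ref{prop:plate} to configurations with $E_{t,w}(y_t)\le\inf E_{t,w}+t^3$, along a sequence $t\to0$ that realizes the lower limit.
\end{proof}

\end{document}
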